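\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\F{\mathbb F}
\def\Gm{\mathbb G_{\rm m}}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On Tamagawa numbers of tori of a given dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E72, 20G30, 20C10, 94B05.}
\keywords{Algebraic tori, Tamagawa numbers, Tate--Shafarevich groups, intersecting codes.}

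\begin{abstract}
We determine, up to absolute constant factors, the least dimension of a torus over a global field whose Tamagawa number is a prescribed rational number. A factor $p^a$ of the numerator requires dimension $(p-1)a$, a factor $p^a$ of the denominator requires dimension of order $p\sqrt a$, and the requirements of different primes add up. In particular, the smallest Tamagawa number in dimension $d$ is $2^{-\Theta(d^2)}$. We also prove an analogue of Minkowski's bound for Tate--Shafarevich groups of tori, which is attained at all large primes. The extremal tori are built from pairs of linear codes.
\end{abstract}

\maketitle

\section{Introduction}

The Tamagawa number $\tau(T)$ of an algebraic torus $T$ over a global field $k$ goes back to Ono \cite{Ono61,Ono63}, who proved the formula
\begin{equation}\label{eq:ono}
\tau(T)=|H^1(k,X(T))|\,/\,|\Sha(T)|.
\end{equation}
Here $X(T)$ is the character lattice, and the Tate--Shafarevich group $\Sha(T)$ classifies the $T$-torsors having points over all completions of $k$. Ono conjectured that $\tau(T)$ takes all positive rational values. This was confirmed by Katayama over number fields, and by Li and Yu over function fields in their appendix to the paper \cite{LOYY} of Liang, Oki, Yang and Yu. The main text of \cite{LOYY} shows that all powers of $2$ already occur among CM tori.

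These results do not say which values occur in a given dimension. Let $\mathcal R_k(d)$ be the finite set of Tamagawa numbers of $d$-dimensional $k$-tori. The group controlling the denominator in \eqref{eq:ono} was computed by Kunyavskii for $d=3$, and by Hoshi, Kanai and Yamasaki for $d=4,5$, from the lists of finite subgroups of $\GL_d(\Z)$; see \cite{HKY}. For general $d$ there are bounds involving the degree of a splitting field (see e.g.\ \cite[\S 4.2.2]{FHR}). On the other side, the examples in \cite{LOYY} realize $p^{-a}$ in dimension about $p^4a/2$, and $2^{-a}$ in dimension $4a+1$.

Our aim is to determine $\mathcal R_k(d)$ up to a constant factor in $d$. As $\tau(T\times\Gm)=\tau(T)$, these sets increase with $d$. They are therefore described by the function
\[ D_k(r):=\min\{\dim T : \tau(T)=r\},\qquad r\in\Q_{>0}, \]
where $D_k(1)=0$. For $r=\prod_p p^{a_p}$ put
\[ \delta(r):=\sum_{a_p>0}(p-1)\,a_p+\sum_{a_p<0}(p-1)\sqrt{|a_p|}. \]

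\begin{thm}\label{I.1}
There are absolute constants $c_1,c_2>0$ such that
\[ c_1\,\delta(r)\le D_k(r)\le c_2\,\delta(r) \]
for every global field $k$ and every positive rational number $r$.
\end{thm}

The lower bound comes from a statement about arbitrary finite groups of integral matrices. For a finite group $G$ and a $G$-lattice $\Lambda$, let
\[ \Sha^2_\omega(G,\Lambda):=\Ker\Big(H^2(G,\Lambda)\to\prod_{g\in G}H^2(\langle g\rangle,\Lambda)\Big). \]

\begin{thm}\label{I.2}
There is an absolute constant $c$ such that for every finite group $G$ and every $G$-lattice $\Lambda$ of rank $d$ one has

{\rm (1)} $\sum_p (p-1)\,v_p(|H^1(G,\Lambda)|)\le cd$;

{\rm (2)} $\sum_p (p-1)\sqrt{v_p(|\Sha^2_\omega(G,\Lambda)|)}\le cd$.
\end{thm}

In characteristic zero, $\Sha^2_\omega(G,X(T))$ is the unramified Brauer group of $T$ modulo constants \cite[Proposition 9.5]{CTS}. Over a global field its order is that of $\Sha(T)$ times that of the defect of weak approximation \cite[\S 11.6]{Vos}. So (2) bounds these groups as well.

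At a single prime we obtain much more precise results.

\begin{thm}\label{I.3}
Let $k$ be a global field and $p$ a prime.

{\rm (1)} Let $T$ be a $k$-torus of dimension $d$ and split rank $d_0$, and put $n=\lfloor (d-d_0)/(p-1)\rfloor$. Then $v_p(\tau(T))\le n$ and
\begin{equation}\label{eq:mink}
v_p(|\Sha(T)|)\le \Big\lfloor\frac{(n-1)^2}{4}\Big\rfloor+n\,v_p(n!).
\end{equation}

{\rm (2)} For each $n$ with $1\le n<p$, equality holds in \eqref{eq:mink} for some $k$-torus $T$ with $\tau(T)=|\Sha(T)|^{-1}$.

{\rm (3)} One has $D_k(p^a)=(p-1)a$ for $a\ge0$, and $3p-3\le D_k(1/p)\le 3p-1$ for odd $p$. Moreover, $D_k(p^{-a})\sim 2p\sqrt a$ as $\min(p,a)\to\infty$, uniformly in $k$.
\end{thm}

One may compare \eqref{eq:mink} with Minkowski's bound $n+v_p(n!)$ for the $p$-adic valuation of the degree of the minimal splitting field of $T$.

\begin{cor}\label{I.4}
Let $k$ be a global field.

{\rm (1)} The largest element of $\mathcal R_k(d)$ is $2^d$.

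{\rm (2)} For all large $d$, the smallest element of $\mathcal R_k(d)$ lies between $2^{-2d^2}$ and $2^{-d^2/34}$.

{\rm (3)} For $d\ge2$ one has $\log|\mathcal R_k(d)|\asymp\sqrt{d/\log d}$.

{\rm (4)} If $k$ is a number field, then $\delta(\tau(\mathcal G))\ll d$ for every connected reductive $k$-group $\mathcal G$ of absolute rank $d$.
\end{cor}

Let us describe the two halves of the proof of Theorem~\ref{I.1}. The tori of \cite{LOYY} consist of tuples of elements whose norms are all equal. We take $n$ cyclic fields of degree $p$ and impose more general monomial relations on the norms. The Galois group and the relations are then given by two linear codes of length $n$. The local conditions defining $\Sha(T)$ correspond to pairs of nonzero words, one from each code, with disjoint supports. There exist codes of dimension proportional to $n$ with no such pair, and for them $\Sha(T)$ has rank proportional to $n^2$. Such \emph{intersecting} codes, and the random construction that we use, are classical; see \cite{CL,CZ}. The cohomological computation follows the method of \cite[Section 4]{LOYY}. For the related multinorm one tori with a cyclic factor we refer to \cite{BLP}. That $H^2(G,\Lambda)$ itself can have order about $2^{d^2}$ is known from crystallography \cite{Sch}, but in the basic example, $\{\pm1\}^d$ acting on $\Z^d$, one has $\Sha^2_\omega=0$.

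In the opposite direction, Sylow subgroups suffice for one prime. The difficulty is to sum over all primes without loss, since a group such as $S_d$ has a large Sylow subgroup at many primes at once. We first treat solvable groups. We then show that little cohomology is lost on restriction to a solvable subgroup covering all abelian chief factors. This step is in the spirit of the reductions to simple groups in \cite{AG,GKKL}, and it uses the classification of finite simple groups. Theorem~\ref{I.3}, Corollary~\ref{I.4}(1)--(2) and the upper bound in Theorem~\ref{I.1} do not use the classification. We do not determine the best constants in Theorem~\ref{I.1} or in Corollary~\ref{I.4}(2).

Section~\ref{sec:P} collects preliminaries. The tori attached to codes are studied in Section~\ref{sec:C}, and Theorem~\ref{I.3} is proved in Section~\ref{sec:M}. Sections~\ref{sec:Sol}, \ref{sec:Sim} and \ref{sec:G} prove Theorem~\ref{I.2} for solvable, simple and arbitrary groups in turn. Section~\ref{sec:R} deduces Theorem~\ref{I.1} and Corollary~\ref{I.4}.

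\section{Preliminaries and known results}\label{sec:P}

The constants implied by $O$, $\ll$ and $\asymp$ are absolute.

\subsection{Tori and lattices}
We use \eqref{eq:ono} over all global fields; see \cite{Oes} for the normalization over function fields. Let $T$ split over a finite Galois extension with group $G$, and put $\Lambda=X(T)$. Then $H^1(k,X(T))=H^1(G,\Lambda)$. By Poitou--Tate duality, $\Sha(T)$ is dual to the group of classes in $H^2(G,\Lambda)$ that vanish on all decomposition groups \cite[Section 2.2]{LOYY}. Every cyclic subgroup is a decomposition group, so
\begin{equation}\label{eq:PT}
\Sha(T)^\vee\subset\Sha^2_\omega(G,\Lambda),
\end{equation}
with equality if all decomposition groups are cyclic.

\begin{lemma}\label{lm:loc}
For every global field $k$, prime $p$ and $s\ge1$, there is a Galois extension of $k$ with group $\F_p^s$ all of whose decomposition groups are cyclic.
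\end{lemma}
\begin{proof}
For function fields this is \cite[Theorem A.2]{LOYY}. For number fields we recall Katayama's construction. Choose distinct primes $\ell_1,\dots,\ell_s\equiv1\bmod 2p$, unramified in $k$, and let $F_i\subset\Q(\mu_{\ell_i})$ be the subfield of degree $p$. Make the choice inductively so that $\ell_j$ splits completely in $F_i$ and in $\Q(\mu_p,\ell_i^{1/p})$ for $i<j$. Then $\ell_i$ splits in $F_j$ whenever $i\ne j$, and $kF_1\cdots F_s/k$ has the required properties.
\end{proof}

Whenever $\Lambda$ is a lattice under a finite group $G$, we write
\[ d=\rank\Lambda,\qquad V=\Lambda\otimes\Q,\qquad A=(\Lambda\otimes\R)/\Lambda. \]
The group $A$ is a compact torus, and
\[ H^1(G,\Lambda)=\pi_0(A^G),\qquad H^2(G,\Lambda)=H^1(G,A). \]
A $G$-equivariant surjection of compact tori is surjective on the identity components of the fixed subgroups. We shall often use that a cocycle vanishing on a normal subgroup $N$ takes $N$-invariant values.

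Call $\Lambda$ \emph{irreducible} if $V$ is irreducible. Any $\Lambda$ has a filtration whose quotients $\Lambda_j$ are irreducible lattices, and $|H^i(G,\Lambda)|$ divides $\prod_j|H^i(G,\Lambda_j)|$ for $i\ge1$. Finally, $H^i(G,\Lambda)$ is killed by $|G|$, and
\begin{equation}\label{eq:rank}
\dim_{\F_p}H^i(G,\Lambda)[p]\le\dim_{\F_p}H^{i-1}(G,\Lambda/p\Lambda)\qquad(i\ge1).
\end{equation}

\subsection{Three arithmetic functions}
For a positive integer $N$ put
\[ \lambda(N)=\sum_p(p-1)v_p(N),\qquad \sigma(N)=\sum_p(p-1)\sqrt{v_p(N)},\qquad \kappa(N)=\sum_p\sqrt{p\,v_p(N)}. \]
We apply these functions to a finite group by applying them to its order. Each is monotone for divisibility and subadditive on products. Also $\sigma(N)\le\lambda(N)\le N-1$, while $\sigma(N^t)=\sqrt t\,\sigma(N)$ and $\kappa(N^t)=\sqrt t\,\kappa(N)$. Theorem~\ref{I.2} asserts that $\lambda(H^1(G,\Lambda))\ll d$ and $\sigma(\Sha^2_\omega(G,\Lambda))\ll d$.

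\begin{lemma}\label{lm:smooth}
Let $x\ge2$. If $N\le x^b$ and no prime factor of $N$ exceeds $x$, then $\lambda(N)\ll bx$ and $\kappa(N)\ll b\sqrt x$.
\end{lemma}
\begin{proof}
For $\theta\in\{1,\frac12\}$ and $p\le x$ we have $p^\theta/\log p\ll x^\theta/\log x$. Hence $\sum_p p^\theta v_p(N)\ll x^\theta\log N/\log x$.
\end{proof}

\subsection{The group $H^1(G,\Lambda)$}

\begin{lemma}\label{lm:H1}
{\rm (1)} If $N\triangleleft G$, then $|H^1(G,\Lambda)|$ divides $|H^1(G/N,\Lambda^N)|\cdot|H^1(N,\Lambda/\Lambda^N)|$.

{\rm (2)} If $G$ is solvable, then $\lambda(H^1(G,\Lambda))\le\dim V/V^G$.

{\rm (3)} For every $G$ one has $|H^1(G,\Lambda)|\le2^d$.
\end{lemma}
\begin{proof}
(1) Use inflation--restriction, and note that $H^1(N,\Lambda)$ injects into $H^1(N,\Lambda/\Lambda^N)$ because $H^1(N,\Lambda^N)=0$.

(2) By (1) and induction we may assume that $G$ has prime order $p$ and $\Lambda^G=0$. Then $\Lambda$ is a projective $\Z[\zeta_p]$-module, and $H^1(G,\Lambda)=\Lambda/(1-\zeta_p)\Lambda$ has order $p^{d/(p-1)}$.

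(3) By (1) we may assume $V^G=0$. Let $\Lambda'\supset\Lambda$ be the lattice with $\Lambda'/\Lambda=A^G$. Let $\Omega$ be the open Voronoi cell of $\Lambda$ for a $G$-invariant inner product. A point $x\in\Omega\cap\Lambda'$ is the unique shortest vector of the $G$-stable set $x+\Lambda$. It is therefore fixed by $G$, hence zero. The volume of $\Omega$ is the covolume of $\Lambda$, so Minkowski's convex body theorem gives $[\Lambda':\Lambda]\le2^d$.
\end{proof}

\section{Tori attached to pairs of codes}\label{sec:C}

\subsection{$\Sha(T)$ and $\tau(T)$}
Let $C,C'\subset\F_p^n$ be subspaces of dimensions $s,m\ge1$, and assume that no coordinate vanishes identically on $C$. By Lemma~\ref{lm:loc}, choose a Galois extension $K/k$ with group $C$ and cyclic decomposition groups. The $j$th coordinate $\chi_j\colon C\to\F_p$ cuts out a cyclic extension $K_j/k$ of degree $p$. Choose an integral $n\times m$ matrix $(b_{ji})$ whose columns reduce to a basis of $C'$, and define
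\[ T_{C,C'}:=\Big\{(z,t)\in\prod_{j=1}^nR_{K_j/k}\Gm\times\Gm^m\ :\ N_{K_j/k}(z_j)=\prod_{i=1}^m t_i^{b_{ji}}\ \text{ for all }j\Big\}. \]
This is an extension of $\Gm^m$ by the anisotropic torus $T^1=\prod_jR^{(1)}_{K_j/k}\Gm$. Thus it is a torus of dimension $n(p-1)+m$ and split rank $m$.

Let $\mathcal B$ be the space of bilinear forms $\beta\colon C\times C'\to\F_p$ such that $\beta(g,w)=0$ whenever $g$ and $w$ have disjoint supports. We call $(C,C')$ an \emph{intersecting pair} if no coordinate vanishes on $C$ and the support of each nonzero word of $C$ meets the support of each nonzero word of $C'$.

\begin{prop}\label{prop:code}
For $T=T_{C,C'}$ there is an exact sequence
\[ 0\to H^1(k,X(T))\to\F_p^n\to\mathcal B\to\Sha(T)^\vee\to0, \]
in which the $j$th basis vector maps to the form $(g,w)\mapsto g_jw_j$. In particular, $\tau(T)=p^{\,n-sm}$ for an intersecting pair.
\end{prop}
\begin{proof}
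Put $\Lambda=X(T)$ and $\Lambda^1=X(T^1)$. The sequence $0\to\Z^m\to\Lambda\to\Lambda^1\to0$ is the push-out of
\[ 0\to\Z^n\to\bigoplus_j\Z[C/\Ker\chi_j]\to\Lambda^1\to0 \]
along the map $e_j\mapsto(b_{ji})_i$. Let $H\subset C$ be a subgroup, and identify $H^2(H,\Z)$ with $\Hom(H,\F_p)$. By Shapiro's lemma, the displayed sequence identifies $H^1(H,\Lambda^1)$ with $\bigoplus_j\F_p\cdot\chi_j|_H\subset H^2(H,\Z^n)$.

The chosen basis identifies $\F_p^m$ with the dual of $C'$, and $(b_{ji})_i$ with the form $w\mapsto w_j$. So $H^2(H,\Z^m)$ is the space of bilinear forms on $H\times C'$. The connecting map $\partial_H\colon H^1(H,\Lambda^1)\to H^2(H,\Z^m)$ sends the $j$th generator to $(g,w)\mapsto g_jw_j$. For $H=C$ its source is $\F_p^n$ and its kernel is $H^1(C,\Lambda)$.

By Hasse's norm theorem and the case of equality in \eqref{eq:PT}, we have $\Sha^2_\omega(C,\Lambda^1)=0$. Hence every element of $\Sha(T)^\vee=\Sha^2_\omega(C,\Lambda)$ comes from a form $\beta\in H^2(C,\Z^m)$. A form $\beta$ maps into $\Sha^2_\omega(C,\Lambda)$ exactly when, for each $g\in C$, its restriction to $\langle g\rangle$ lies in the image of $\partial_{\langle g\rangle}$. This says that $\beta(g,\cdot)$ is a combination of the forms $w\mapsto w_j$ with $g_j\neq0$, which is the condition $\beta\in\mathcal B$. The exact sequence follows. For an intersecting pair, $\mathcal B$ consists of all bilinear forms and has dimension $sm$. Now apply \eqref{eq:ono}.
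\end{proof}

\subsection{Existence of intersecting pairs}
Put $\gamma_p=2-\log_p(2p-1)$. Then $\gamma_2=0.41503\ldots$, we have $\gamma_p>2/5$ for all $p$, and $\gamma_p\to1$ as $p\to\infty$.

\begin{lemma}\label{lm:pairs}
Let $s,m\ge1$. An intersecting pair of dimensions $s,m$ in $\F_p^n$ exists in each of the following cases:

{\rm (1)} $n\le p$ and $s+m=n+1$;

{\rm (2)} $s+m\le\gamma_pn$.
\end{lemma}
\begin{proof}
(1) Evaluate the polynomials of degree $<s$, respectively $<m$, at $n$ distinct points of $\F_p$. A product of two nonzero such polynomials has degree $<n$, so it cannot vanish at all these points.

(2) Choose $x_1,\dots,x_n\in\F_p^s$ and $y_1,\dots,y_n\in\F_p^m$ independently and uniformly. For nonzero $u\in\F_p^s$ and $v\in\F_p^m$, the probability that $(u\cdot x_j)(v\cdot y_j)=0$ for all $j$ is $((2p-1)/p^2)^n=p^{-\gamma_pn}$. There are fewer than $p^{s+m}$ pairs $(u,v)$, so for some choice none of these events occurs. This remains true if each $x_j$ equal to zero is replaced by a nonzero vector. The maps $u\mapsto(u\cdot x_j)_j$ and $v\mapsto(v\cdot y_j)_j$ are then injective, and their images form an intersecting pair.
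\end{proof}

\begin{prop}\label{prop:upper}
For $a\ge1$ one has $D_k(p^a)\le(p-1)a$ and
\[ D_k(p^{-a})\le\Big(\frac{2(p-1)}{\gamma_p}+1\Big)\sqrt a+O(p\,a^{1/4}). \]
\end{prop}
\begin{proof}
The norm one torus of a cyclic extension of degree $p$ has dimension $p-1$ and Tamagawa number $p$ \cite{Ono63}. Its powers give the first bound.

Let $u$ be the least positive integer with $E:=u^2-2u/\gamma_p-a\ge0$. Then $u\le\sqrt a+6$, and $E<2u$ by minimality. Put $t=\lfloor\sqrt E\rfloor<u$ and
\[ s=u+t,\qquad m=u-t,\qquad n=sm-a=2u/\gamma_p+E-t^2. \]
Then $s+m\le\gamma_pn$ and $n=2u/\gamma_p+O(\sqrt u)$. Lemma~\ref{lm:pairs}(2) and Proposition~\ref{prop:code} give a torus of dimension $n(p-1)+m$ with Tamagawa number $p^{-a}$.
\end{proof}

\section{The bound at one prime}\label{sec:M}

\subsection{Adjoining one element}

\begin{lemma}\label{lm:step}
Let $G$ be generated by a normal subgroup $N$ and an element $g$. Then the kernel of
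\[ H^2(G,\Lambda)\to H^2(N,\Lambda)\times H^2(\langle g\rangle,\Lambda) \]
is a subquotient of $H^1(\langle g\rangle,\Lambda')$, for a $G$-lattice $\Lambda'$ with $\Lambda'\otimes\Q=V/V^N$.
\end{lemma}
\begin{proof}
Let $Y$ be the group of $y\in A$ for which there is a cocycle $a_y\colon G\to A$ with $a_y|_N=0$ and $a_y(g)=(g-1)y$. This cocycle is unique, and $y\mapsto[a_y]$ is a homomorphism from $Y$ onto the kernel in question. The group $Y$ contains $A^N$, where $a_y$ is the coboundary of $y$, and $A^{\langle g\rangle}$, where $a_y=0$. Both subgroups map to zero.

Since $a_y$ has values in $A^N$, we have $Y/A^N\subset(A/A^N)^{\langle g\rangle}$. The identity component of the latter group lies in the image of $A^{\langle g\rangle}$. So the kernel is a subquotient of $\pi_0((A/A^N)^{\langle g\rangle})$. Take for $\Lambda'$ the lattice of the compact torus $A/A^N$.
\end{proof}

\begin{prop}\label{prop:chain}
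Let $P$ be a Sylow $p$-subgroup of $G$, and let $1=P_0\triangleleft P_1\triangleleft\dots\triangleleft P_t=P$ with $P_j=\langle P_{j-1},g_j\rangle$. Then
\[ (p-1)\,v_p(|\Sha^2_\omega(G,\Lambda)|)\le\sum_{j=1}^t\rank\big(g_j-1\ \big|\ V/V^{P_{j-1}}\big). \]
\end{prop}
\begin{proof}
The $p$-part of $\Sha^2_\omega(G,\Lambda)$ injects into $\Sha^2_\omega(P,\Lambda)$. By Lemmas~\ref{lm:step} and \ref{lm:H1}(2), the value of $\lambda$ on the kernel of $\Sha^2_\omega(P_j,\Lambda)\to\Sha^2_\omega(P_{j-1},\Lambda)$ is at most the $j$th term of the sum.
\end{proof}

\subsection{Proof of Theorem~\ref{I.3}}
(1) Let $G$ be the Galois group of the minimal splitting field, and $\Lambda=X(T)$. Then $G$ acts faithfully on $V/V^G$, which has dimension $d-d_0$. Let $P$ be a Sylow $p$-subgroup. Restriction to $P$ and Lemma~\ref{lm:H1}(2) give $v_p(|H^1(G,\Lambda)|)\le n$, whence $v_p(\tau(T))\le n$.

Every finite $p$-subgroup of $\GL_{d-d_0}(\Q)$ is conjugate into $\mu_p\wr S_n$, acting on the sum of $\Q(\zeta_p)^n$ and a trivial representation \cite[\S1.4 and Theorem $1'$]{Ser}. So we may regard $P$ as a subgroup of $\mu_p\wr S_n$. The normal subgroup $C=P\cap\mu_p^n$ is a code of some dimension $s$. After permuting coordinates, it has a basis $g_1,\dots,g_s$ with $g_j$ supported in $\{j\}\cup\{s+1,\dots,n\}$. Put $P_j=\langle g_1,\dots,g_j\rangle$ for $j\le s$, and continue from $C$ to $P$ by at most $v_p(n!)$ steps of index $p$.

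Apply Proposition~\ref{prop:chain}. For $j\le s$, the space $V/V^{P_{j-1}}$ is the sum of the copies of $\Q(\zeta_p)$ on which $P_{j-1}$ acts nontrivially, and the $j$th copy is not among them. So the first term is zero, and the terms with $2\le j\le s$ are at most $(p-1)(n-s)$. Each later term is at most $(p-1)n$. Since $(s-1)(n-s)\le\lfloor(n-1)^2/4\rfloor$, we obtain \eqref{eq:mink} from \eqref{eq:PT}.

(2) Use Lemma~\ref{lm:pairs}(1) with $|s-m|\le1$. Then $sm-n=(s-1)(m-1)=\lfloor(n-1)^2/4\rfloor$. By Proposition~\ref{prop:code}, $\Sha(T_{C,C'})$ is a $p$-group of order at least $p^{sm-n}=\tau(T_{C,C'})^{-1}$. As $v_p(n!)=0$, part (1) forces equality.

(3) The value of $D_k(p^a)$ follows from (1) and Proposition~\ref{prop:upper}. For odd $p$ the right side of \eqref{eq:mink} vanishes when $n\le2$, so $D_k(1/p)\ge3(p-1)$. Lemma~\ref{lm:pairs}(1) with $n=3$ and $s=m=2$ gives $D_k(1/p)\le3p-1$. Finally, $v_p(n!)\le n/(p-1)$, so \eqref{eq:mink} yields
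\begin{equation}\label{eq:crude}
v_p(|\Sha(T)|)\le\Big(\frac14+\frac1{p-1}\Big)\frac{d^2}{(p-1)^2}.
\end{equation}
Together with Proposition~\ref{prop:upper}, this gives the asymptotic formula. \qed

\section{Solvable groups}\label{sec:Sol}

We use the theorem of P\'alfy and Wolf: a solvable group acting faithfully and completely reducibly on a finite vector space $M$ has order at most $|M|^{9/4}$ \cite[Theorem 3.5]{MW}. It has two standard consequences. A primitive solvable permutation group of degree $t$ has order at most $t^{13/4}$. A solvable group $G$ with Fitting subgroup $F$ satisfies $|G|\le|F|^{13/4}$, because $G/F$ acts faithfully and completely reducibly on $F/\Phi(G)$ by Gasch\"utz's theorem \cite[Theorem 1.12]{MW}.

\begin{lemma}\label{lm:kappa}
If $G\subset\GL_d(\Q)$ is finite, solvable and irreducible, then $\kappa(G)\ll\sqrt d$.
\end{lemma}
\begin{proof}
Suppose first that $V=\Q^d$ is primitive. Let $Z$ be a maximal abelian normal subgroup of $G$; it lies in the Fitting subgroup $F$. By Clifford's theorem $V|_Z$ is isotypic. So $Z$ is cyclic, of order $u$ say, with $\varphi(u)\le d$, and all complex constituents of $V|_Z$ are faithful. Put $Y=C_F(Z)$. By maximality, $Z$ is the center of $Y$.

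The nilpotency class of $Y$ is at most $2$. Otherwise the next to last nontrivial term of its lower central series would be abelian, normal in $G$ and not contained in $Z$, against the maximality of $Z$. Hence an irreducible character of $Y$ that is faithful on $Z$ vanishes outside $Z$ and has degree $[Y:Z]^{1/2}$. It follows that
\[ [Y:Z]\le d^2,\qquad [F:Y]\le\varphi(u)\le d,\qquad u\le2\varphi(u)^2\le2d^2. \]
Thus $|G|\le(2d^5)^{13/4}$. All prime factors of $|G|$ are at most $d+1$, and Lemma~\ref{lm:smooth} gives $\kappa(G)\ll\sqrt d$.

If $V$ is imprimitive, write it as a sum of $t\ge2$ subspaces of dimension $d'=d/t$ permuted by $G$, with $t$ minimal. The induced permutation group $\Sigma$ is primitive, so $\kappa(\Sigma)\ll\sqrt t$ by Lemma~\ref{lm:smooth}. The stabilizer of one subspace induces on it an irreducible group $G'$, and $|G|$ divides $|G'|^t|\Sigma|$. Therefore
\[ \frac{\kappa(G)}{\sqrt d}\le\frac{\kappa(G')}{\sqrt{d'}}+O\Big(\frac1{\sqrt{d'}}\Big). \]
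Iterate until a primitive group is reached. The dimension is at least halved at each step, so the error terms have bounded sum.
\end{proof}

\begin{prop}\label{prop:solv}
If $G$ is solvable, then $\sigma(\Sha^2_\omega(G,\Lambda))\ll d$.
\end{prop}
\begin{proof}
Write $V=V_1\oplus\dots\oplus V_h$ with $V_i$ irreducible of dimension $d_i$, and let $G_i$ be the image of $G$ in $\GL(V_i)$. Fix $p$, put $x_i=p\,v_p(|G_i|)/d_i$, and number the summands so that $x_1\le\dots\le x_h$.

Let $P^{(i)}$ be the subgroup of a Sylow $p$-subgroup acting trivially on $V_1,\dots,V_{i-1}$. Refine $1\subset P^{(h+1)}\subset\dots\subset P^{(1)}$ to a chain with steps of index $p$. In Proposition~\ref{prop:chain}, the steps inside $P^{(h+1)}$ contribute nothing. There are at most $v_p(|G_i|)$ steps between $P^{(i+1)}$ and $P^{(i)}$, and each contributes at most $d_i+\dots+d_h$. Hence
\[ (p-1)^2\,v_p(|\Sha^2_\omega(G,\Lambda)|)\le\sum_{i\le j}x_id_id_j\le\Big(\sum_i\sqrt{x_i}\,d_i\Big)^2=\Big(\sum_i\sqrt{p\,v_p(|G_i|)\,d_i}\Big)^2. \]
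The last expression does not depend on the numbering. Taking square roots and summing over $p$, we get $\sigma(\Sha^2_\omega(G,\Lambda))\le\sum_i\kappa(G_i)\sqrt{d_i}$. This is $O(d)$ by Lemma~\ref{lm:kappa}.
\end{proof}

\section{Simple groups}\label{sec:Sim}

In this section $S$ is a nonabelian finite simple group and $\Lambda$ is an $S$-lattice with $V^S=0$. As $S$ is generated by two elements \cite[Theorem B]{AG}, inequality \eqref{eq:rank} shows that
\begin{equation}\label{eq:gen}
H^1(S,\Lambda)\text{ and }H^2(S,\Lambda)\text{ are each generated by }2d\text{ elements}.
\end{equation}
In particular, $\lambda$ is at most $2d\,\lambda(S)$ on both groups. In proving bounds of the form $O(d)$ we may therefore discard finitely many $S$. By the classification, it remains to consider alternating groups of large degree and groups of Lie type other than the Tits group.

\subsection{Groups of Lie type}
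Let $S$ be of Lie type in characteristic $p_0$. Let $l$ be the rank of the ambient algebraic group, and let $q=p_0^f$ be the absolute value of the eigenvalues of the Steinberg endomorphism on its character lattice. Thus the Suzuki and Ree groups are ${}^2B_2(q^2)$, ${}^2G_2(q^2)$ and ${}^2F_4(q^2)$, and in all cases $f\ge1$. By Landazuri and Seitz \cite{LS}, every nontrivial complex irreducible representation of $S$ has degree $\gg q^l$. So the number $u$ of irreducible constituents of $V\otimes\mathbb C$, counted with multiplicity, satisfies
\begin{equation}\label{eq:u}
1\le u\ll d/q^l.
\end{equation}
Write $|S|=N_1N_2$, where $N_1$ is the part of $|S|$ at the primes with cyclic Sylow subgroups.

\begin{lemma}\label{lm:order}
One has $\lambda(N_1)\ll q^l$ and $\lambda(N_2)\ll q^{l/2}$.
\end{lemma}
\begin{proof}
The $p_0$-part of $|S|$ is $q^\nu$ with $\nu\ll l^2$, so it contributes $O(p_0(fl)^2)$ to $\lambda(S)$. This is $O(q^{l/2})$ if $fl\ge2$. If $fl<2$, then $S=\mathrm{PSL}_2(p_0)$, and $p_0$ contributes $q-1$ to $\lambda(N_1)$. The primes $p\le30l$ contribute at most $30l\log_2|S|\ll l^3\log q\ll q^{l/2}$. It remains to consider the primes $p>30l$ different from $p_0$.

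Suppose that $S$ is not a Suzuki or Ree group. The simply connected version of $S$ has order $q^\nu\prod_e\Phi_e(q)^{a_e}$, where $a_e\varphi(e)\le l$, and $a_e=0$ for $e>30l$. Each remaining prime divides $\Phi_e(q)$ for only one $e$ with $a_e>0$, and its Sylow subgroup is a product of $a_e$ cyclic groups \cite[Theorem 25.14]{MT}. As $\lambda(\Phi_e(q))\le\Phi_e(q)\ll q^{\varphi(e)}$, it suffices to show that
\[ \sum_{e:\ a_e\ge b}a_e\,q^{\varphi(e)}\ll q^{l/b}\qquad(b=1,2). \]
For bounded $l$ this follows from $a_e\varphi(e)\le l$. For the classical groups put $j=e$ if $e$ is odd and $j=e/2$ if $e$ is even. Then $\varphi(e)\le j$, and the order formulas give $a_e\le(l+1)/j$. So the sum is at most
\[ 2\sum_{1\le j\le(l+1)/b}\frac{l+1}{j}\,q^{\min(j,\,l/b)}. \]
With $i=(l+1)/b-j\ge0$, the summand is at most $b(1+i)2^{1-i}q^{l/b}$. The claim follows.

For the Suzuki and Ree groups, the prime-to-$p_0$ part of $|S|$ is a product of boundedly many integers of size $O(q^l)$. A remaining prime has noncyclic Sylow subgroups only if $S={}^2F_4(q^2)$ and it divides one of $q^2\pm1$, $q^2\pm\sqrt2\,q+1$; see \cite[\S4.10]{GLS}. Each of these four integers occurs twice as a factor of $|S|$ and is $O(q^{l/2})$.
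\end{proof}

\begin{lemma}\label{lm:cyc}
For $i=1,2$, the part of $|H^i(S,\Lambda)|$ at the primes dividing $N_1$ is a divisor of $N_1^{2u}$. Hence $\lambda$ is $O(d)$ on this part.
\end{lemma}
\begin{proof}
Let $p\mid N_1$. We use two facts on blocks with cyclic defect groups \cite[Chapter VII]{Feit}. All decomposition numbers are $0$ or $1$, and the second radical layer of a projective indecomposable module has length at most $2$. By the first, each simple $\overline\F_pS$-module $M$ occurs at most $u$ times in $\Lambda\otimes\overline\F_p$. By the second, $\sum_M\dim H^1(S,M)\le2$. Hence $H^0(S,\Lambda/p\Lambda)$ and $H^1(S,\Lambda/p\Lambda)$ have dimension at most $2u$. Now use \eqref{eq:rank}, \eqref{eq:u} and Lemma~\ref{lm:order}.
\end{proof}

\subsection{Proof of Theorem~\ref{I.2}(1)}

\begin{lemma}\label{lm:resid}
Suppose that $\Lambda$ is irreducible, $V^S=0$, and $V^H\ne0$ for every proper subgroup $H$ of $S$. Then $\lambda(H^1(S,\Lambda))\ll d$.
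\end{lemma}
\begin{proof}
The hypothesis never holds for an alternating group $\mathfrak A_m$. Indeed, $V^{\mathfrak A_{m-1}}\neq0$ forces $V$ to be the standard representation of dimension $m-1$. Then $V^H=0$ for a proper transitive subgroup $H$, such as the group generated by an $m$-cycle ($m$ odd) or the stabilizer of a partition into pairs ($m$ even).

Let $S$ be of Lie type with Borel subgroup $B$. There is a proper parabolic subgroup $P$ with $|B\backslash S/P|\ll l$: take the stabilizer of a (singular) point of the natural module for classical groups, and $P=B$ otherwise. The complex constituents of $V$ are Galois conjugate and $V^P\ne0$, so each of them occurs in $\mathbb C[S/P]$. Hence
\[ \dim V^B\le u\,|B\backslash S/P|\ll dl/q^l. \]
Consider the map $H^1(S,\Lambda)=A^S\to\pi_0(A^B)$. As $B$ is solvable, $\lambda$ is at most $d$ on its image. Its kernel is killed by $|S|$ and lies in a compact torus of dimension $\dim V^B$. So the primes dividing $N_2$ contribute at most $\lambda(N_2)\dim V^B\ll dl/q^{l/2}\ll d$ to $\lambda$ of the kernel. The other primes are covered by Lemma~\ref{lm:cyc}.
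\end{proof}

Let $c\ge1$ be an admissible constant in Lemma~\ref{lm:resid}. We prove that $\lambda(H^1(G,\Lambda))\le cd$ for all $G$ and $\Lambda$, by induction on $|G|$. By Lemma~\ref{lm:H1}(1) and (2) we may assume that $G$ is nonabelian simple. Filtering $\Lambda$, we may assume that it is irreducible and nontrivial. If $V^H=0$ for a proper subgroup $H$, then $H^1(G,\Lambda)=A^G\subset A^H=H^1(H,\Lambda)$, and the induction hypothesis applies. Otherwise Lemma~\ref{lm:resid} applies. \qed

\subsection{The group $H^2(S,\Lambda)$}

\begin{prop}\label{prop:simple}
If $V^S=0$, then $\sigma(H^2(S,\Lambda))\ll d$.
\end{prop}
\begin{proof}
We may assume that $\Lambda$ is irreducible. Let $S$ be of Lie type. By \eqref{eq:gen}, Lemma~\ref{lm:order} and \eqref{eq:u}, the primes dividing $N_2$ contribute at most $\sqrt{2d}\,\sigma(N_2)\ll\sqrt{d\,q^l}\ll d$. Lemma~\ref{lm:cyc} covers the other primes.

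Now let $S=\mathfrak A_m$ with $m$ large.

\textbf{Case 1.} $d\ge m^4$. Since $v_p(m!)\le m/(p-1)$, we have $\sigma(S)\le m^2$. By \eqref{eq:gen}, $\sigma(H^2(S,\Lambda))\le\sqrt{2d}\,m^2\ll d$.

\textbf{Case 2.} $d<m^4$. For large $m$, an irreducible character of $S_m$ of degree less than $2m^4$ belongs to a partition whose first row or first column has length at least $m-4$ \cite{Ras}. So $V$ is the restriction of a rational Specht module whose diagram has first row of length $m-j$, with $1\le j\le4$.

The sum of all $3$-cycles is central in $\Z[S]$. By Frobenius' formula, it acts on a Specht module by the scalar $\sum_x c(x)^2-\binom m2$, where $c(x)$ runs over the contents of the boxes. A central element acts on $H^2(S,\Lambda)=\mathrm{Ext}^2_{\Z[S]}(\Z,\Lambda)$ in the same way through either argument. So this group is killed by the difference of the scalars for $\Q$ and $V$, which is
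\[ \sum_{i=m-j}^{m-1}i^2-\sum_{x\notin\text{first row}}c(x)^2\in[1,4m^2]. \]
Thus the exponent $N$ of $H^2(S,\Lambda)$ is at most $4m^2$. It also divides $m!$, so $\lambda(N)\ll m$ by Lemma~\ref{lm:smooth}. If $j\ge2$, then $d\gg m^2$, and \eqref{eq:gen} gives $\sigma(H^2(S,\Lambda))\le\sqrt{2d}\,\lambda(N)\ll d$.

If $j=1$, then $d=m-1$. The composition factors of $\Lambda/p\Lambda$ are the nontrivial factor $M$ of $\F_p^m$ and at most one trivial module, and $H^1(S,\F_p)=0$. Let $I\subset\F_p^m$ be the sum-zero submodule. Shapiro's lemma gives $H^1(S,\F_p^m)=0$, so $\dim H^1(S,I)\le1$. Now $M$ is $I$ or $I/\F_p$, and $\dim H^2(S,\F_p)\le1$ since the Schur multiplier has order $2$. Hence $\dim H^1(S,\Lambda/p\Lambda)\le2$. By \eqref{eq:rank}, $|H^2(S,\Lambda)|$ divides $N^2$, and $\sigma(N^2)\ll m\ll d$.
\end{proof}

\section{Arbitrary finite groups}\label{sec:G}

\subsection{Covering subgroups}
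Call a subgroup $H\subset G$ \emph{covering} if $N\subset HN'$ whenever $N'\subset N$ are normal subgroups of $G$ with $N/N'$ abelian. A covering subgroup contains every abelian normal subgroup, and its image in any quotient of $G$ is covering.

\begin{lemma}\label{lm:cover}
Every finite group has a solvable covering subgroup.
\end{lemma}
\begin{proof}
We use induction on $|G|$. Let $M$ be a minimal normal subgroup, and let $H_1/M$ be a solvable covering subgroup of $G/M$. For $N'\subset N$ as in the definition we have $N\subset H_1N'$, that is, $N=(H_1\cap N)N'$. If $M$ is abelian, take $H=H_1$.

Otherwise let $H$ be the normalizer in $H_1$ of a Sylow $2$-subgroup of $M$. Then $HM=H_1$ by the Frattini argument, and $H\cap M$ is solvable by the odd order theorem. So $H$ is solvable. If $M\subset N$, then $M\subset N'$ because $M$ is perfect, and $HN'=H_1N'\supset N$. If $M\not\subset N$, then $N$ centralizes $M$. In this case $H_1\cap N\subset H$, and again $N\subset HN'$.
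\end{proof}

Fix a solvable covering subgroup $H\subset G$. For a $G$-module $X$, let $R(X)$ be the group of cocycles $G\to X$ that vanish on $H$. The functor $R$ is left exact, and there is an exact sequence
\begin{equation}\label{eq:R}
X^H\xrightarrow{\ \partial\ }R(X)\to\Ker\big(H^1(G,X)\to H^1(H,X)\big)\to0.
\end{equation}

\begin{lemma}\label{lm:R}
{\rm (1)} If $N\triangleleft G$ acts trivially on $X$, then $R(X)$ is unchanged when $G$ and $H$ are replaced by their images in $G/N$.

{\rm (2)} If $X$ is finite, then $|R(X)|$ divides $|X|^2$.
\end{lemma}
\begin{proof}
(1) A cocycle in $R(X)$ restricts to a homomorphism $N\to X$. This vanishes on $(H\cap N)[N,N]$, which equals $N$.

(2) By left exactness and (1), we may assume that $X$ is simple and that $G\neq1$ acts faithfully. Both orders are then powers of the same prime, so it suffices to prove an inequality. Let $N$ be a minimal normal subgroup. Then $X^N=0$, so a cocycle is determined by its restriction to $N$. If $N$ is abelian, then $N\subset H$ and $R(X)=0$. Otherwise $X|_N$ is a direct sum of nontrivial simple modules $X_j$. For each $j$ some simple factor $S$ of $N$ has $X_j^S=0$. A cocycle $N\to X_j$ is then determined by its restriction to $S$, hence by its values at two generators of $S$.
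\end{proof}

\subsection{The kernel of restriction}
Put $\mathcal K(G,\Lambda)=\Ker(H^2(G,\Lambda)\to H^2(H,\Lambda))$.

\begin{lemma}\label{lm:semis}
Let $N$ be a product of nonabelian simple groups, and let $\Lambda$ be an $N$-lattice with $V^N=0$. Then $\sigma(H^2(N,\Lambda))\ll d$.
\end{lemma}
\begin{proof}
We may assume that $\Lambda$ is irreducible. Then $V^S=0$ for some simple factor $S$, and we have the exact sequence
\[ 0\to H^1(N/S,A^S)\to H^2(N,\Lambda)\to H^2(S,\Lambda). \]
The trivial subgroup of $N/S$ is covering. So the first group has order dividing $|A^S|^2$, by Lemma~\ref{lm:R}(2). Now $\lambda(A^S)\ll d$ by Theorem~\ref{I.2}(1), and Proposition~\ref{prop:simple} bounds the last group.
\end{proof}

\begin{lemma}\label{lm:faith}
If $\Lambda$ is irreducible and $G$ acts faithfully, then $\sigma(\mathcal K(G,\Lambda))\ll d$.
\end{lemma}
\begin{proof}
We may assume $G\ne1$. Let $N$ be a minimal normal subgroup. Then $V^N=0$, and the finite group $X=A^N$ satisfies $\lambda(X)\ll d$ by Theorem~\ref{I.2}(1). Consider the restriction $\mathcal K(G,\Lambda)\to H^2(N,\Lambda)$. If $N$ is abelian it is zero, since $N\subset H$. Otherwise $\sigma$ is $O(d)$ on its image, by Lemma~\ref{lm:semis}.

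Classes in its kernel are represented by cocycles with values in $X$. So the kernel is a quotient of the kernel of the composite
\[ H^1(G,X)\xrightarrow{\ \alpha\ }H^1(H,X)\xrightarrow{\ \beta\ }H^1(H,A). \]
By \eqref{eq:R} and Lemma~\ref{lm:R}(2), $|\Ker\alpha|$ divides $|X|^2$. The group $\Ker\beta$ is the cokernel of $A^H\to(A/X)^H$, hence a quotient of $\pi_0((A/X)^H)$. As $H$ is solvable and $A/X$ is a compact torus of dimension $d$, Lemma~\ref{lm:H1}(2) gives $\lambda(\Ker\beta)\le d$. So $\lambda(\Ker\beta\alpha)\ll d$.
\end{proof}

\begin{prop}\label{prop:ker}
For every $G$-lattice $\Lambda$ one has $\sigma(\mathcal K(G,\Lambda))\ll d$.
\end{prop}
\begin{proof}
The group $R(A)$ is a compact abelian Lie group. In \eqref{eq:R} with $X=A$, the last term is the finite group $\mathcal K(G,\Lambda)$. So the identity component $R(A)^\circ$ equals $\partial((A^H)^\circ)$, and we get an exact sequence
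\begin{equation}\label{eq:pi0}
H^1(H,\Lambda)\to\pi_0(R(A))\to\mathcal K(G,\Lambda)\to0.
\end{equation}
Let $0\to\Lambda'\to\Lambda\to\Lambda''\to0$ be an exact sequence of lattices, with compact tori $A'$, $A$, $A''$. Since $(A^H)^\circ$ maps onto $(A''^H)^\circ$, the group $R(A)^\circ$ maps onto $R(A'')^\circ$. With the left exactness of $R$, this shows that
\[ \pi_0(R(A'))\to\pi_0(R(A))\to\pi_0(R(A'')) \]
is exact. It therefore suffices to prove $\sigma(\pi_0(R(A)))\ll d$ for irreducible $\Lambda$. By Lemma~\ref{lm:R}(1) we may then assume that $G$ acts faithfully. In that case the bound follows from \eqref{eq:pi0} and Lemmas~\ref{lm:H1}(2) and \ref{lm:faith}.
\end{proof}

\subsection{Proof of Theorem~\ref{I.2}(2)}
Restriction maps $\Sha^2_\omega(G,\Lambda)$ into $\Sha^2_\omega(H,\Lambda)$, with kernel contained in $\mathcal K(G,\Lambda)$. Apply Propositions~\ref{prop:solv} and \ref{prop:ker}. \qed

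\section{The range of Tamagawa numbers}\label{sec:R}

\subsection{Proof of Theorem~\ref{I.1}}
Tamagawa numbers are multiplicative in products, so Proposition~\ref{prop:upper} gives $D_k(r)\ll\delta(r)$. Conversely, let $\tau(T)=r$ and $\Lambda=X(T)$. By \eqref{eq:ono} and \eqref{eq:PT}, the numerator of $r$ divides $|H^1(G,\Lambda)|$ and its denominator divides $|\Sha^2_\omega(G,\Lambda)|$. Theorem~\ref{I.2} gives $\delta(r)\le2c\dim T$. \qed

\subsection{Proof of Corollary~\ref{I.4}}
(1) This follows from Lemma~\ref{lm:H1}(3) and $D_k(2^d)=d$.

(2) By \eqref{eq:crude},
\[ \log_2|\Sha(T)|\le d^2\sum_p\Big(\frac14+\frac1{p-1}\Big)\frac{\log_2p}{(p-1)^2}\le2d^2. \]
For the other bound take $p=2$, $s=m=\lfloor\gamma_2d/(2+\gamma_2)\rfloor$ and $n=d-m$ in Lemma~\ref{lm:pairs}(2). We obtain a torus of dimension $d$ with Tamagawa number $2^{n-m^2}$, and $(\gamma_2/(2+\gamma_2))^2=0.0295\ldots>1/34$.

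(3) We may assume that $d$ is large. Let $y$ be a small constant multiple of $\sqrt{d\log d}$, so that $\sum_{p\le y}(p-1)\le d$. Then all $2^{\pi(y)}$ divisors of $\prod_{p\le y}p$ lie in $\mathcal R_k(d)$, which gives the lower bound. For $0<t<1/2$, Theorem~\ref{I.1} gives
\[ |\mathcal R_k(d)|\le e^{td/c_1}\prod_p\sum_{a\in\Z}e^{-t(p-1)\sqrt{|a|}}. \]
We have $\log\sum_ae^{-x\sqrt{|a|}}\ll x^{-1/2}e^{-x/2}$ for $x>0$. By Chebyshev's estimate, the logarithm of the product is therefore $O(1/(t\log(1/t)))$. Take $t=(d\log d)^{-1/2}$.

(4) Let $\Gamma$ be the absolute Galois group of $k$, and $Z$ the center of the dual group of $\mathcal G$. By Kottwitz \cite[(5.1.1)]{Kot84}, \cite{Kot88}, together with Chernousov's Hasse principle for $E_8$,
\[ \tau(\mathcal G)=|\pi_0(Z^\Gamma)|\,/\,|\ker^1(k,Z)|. \]
Let $T$ be a maximal torus of a Borel subgroup in the quasi-split inner form, and $\widehat T=X(T)\otimes\mathbb C^\times$. Let $Q\subset P$ be the root and weight lattices. Then $\widehat T/Z=P\otimes\mathbb C^\times$. Since $\Gamma$ permutes the fundamental weights, $(\widehat T/Z)^\Gamma$ is connected, and it is the image of $(\widehat T^\Gamma)^\circ$. Hence $\ker^1(k,Z)$ injects into $\ker^1(k,\widehat T)=\Sha(T)^\vee$.

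Next, the component group of $Z\cap(\widehat T^\Gamma)^\circ$ is the cokernel of $X(T)^\Gamma\to P^\Gamma$, which is a subquotient of $P/Q$. So $|\pi_0(Z^\Gamma)|$ divides $|P/Q|\cdot|H^1(k,X(T))|$. The list of root systems shows that $\lambda(P/Q)\le d$, and Theorem~\ref{I.2} completes the proof. \qed

\begin{que}
Does Theorem~\ref{I.2}(1) hold with $c=1$, as it does for solvable groups? If so, a positive integer $N$ lies in $\mathcal R_k(d)$ exactly when $\lambda(N)\le d$.
\end{que}

\begin{que}
Does $d^{-2}\log_2\min\mathcal R_k(d)$ converge? By Proposition~\ref{prop:code}, any lower bound for it restricts the rates of binary intersecting pairs.
\end{que}

\begin{thebibliography}{99}

\bibitem{AG} M.~Aschbacher and R.~Guralnick, Some applications of the first cohomology group, \emph{J. Algebra} 90 (1984), 446--460.

\bibitem{BLP} E.~Bayer-Fluckiger, T.-Y.~Lee and R.~Parimala, Hasse principles for multinorm equations, \emph{Adv. Math.} 356 (2019); arXiv:1507.06277.

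\bibitem{CL} G.~Cohen and A.~Lempel, Linear intersecting codes, \emph{Discrete Math.} 56 (1985), 35--43.

\bibitem{CZ} G.~Cohen and G.~Z\'emor, Intersecting codes and independent families, \emph{IEEE Trans. Inform. Theory} 40 (1994), 1872--1881.

\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, Principal homogeneous spaces under flasque tori: applications, \emph{J. Algebra} 106 (1987), 148--205.

\bibitem{Feit} W.~Feit, \emph{The representation theory of finite groups}, North-Holland, 1982.

\bibitem{FHR} M.~Fr\k{a}czyk, S.~Hurtado and J.~Raimbault, Benjamini--Schramm convergence of arithmetic locally symmetric spaces, arXiv:2602.01784.

\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{GKKL} R.~Guralnick, W.~Kantor, M.~Kassabov and A.~Lubotzky, Presentations of finite simple groups: profinite and cohomological aspects, \emph{Groups Geom. Dyn.} 1 (2007), 469--523; arXiv:0711.2817.

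\bibitem{HKY} A.~Hoshi, K.~Kanai and A.~Yamasaki, Norm one tori and Hasse norm principle, \emph{Math. Comp.} 91 (2022); arXiv:1910.01469.

\bibitem{Kot84} R.~Kottwitz, Stable trace formula: cuspidal tempered terms, \emph{Duke Math. J.} 51 (1984), 611--650.

\bibitem{Kot88} R.~Kottwitz, Tamagawa numbers, \emph{Ann. of Math.} 127 (1988), 629--646.

\bibitem{LS} V.~Landazuri and G.~Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974), 418--443.

\bibitem{LOYY} P.-X.~Liang, Y.~Oki, H.-Y.~Yang and C.-F.~Yu, On Tamagawa numbers of CM tori, with an appendix by J.~Li and C.-F.~Yu, \emph{Algebra Number Theory} 18 (2024), no.~3.

\bibitem{MT} G.~Malle and D.~Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge Univ. Press, 2011.

\bibitem{MW} O.~Manz and T.~Wolf, \emph{Representations of solvable groups}, Cambridge Univ. Press, 1993.

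\bibitem{Oes} J.~Oesterl\'e, Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$, \emph{Invent. Math.} 78 (1984), 13--88.

\bibitem{Ono61} T.~Ono, Arithmetic of algebraic tori, \emph{Ann. of Math.} 74 (1961), 101--139.

\bibitem{Ono63} T.~Ono, On the Tamagawa number of algebraic tori, \emph{Ann. of Math.} 78 (1963), 47--73.

\bibitem{Ras} R.~Rasala, On the minimal degrees of characters of $S_n$, \emph{J. Algebra} 45 (1977), 132--181.

\bibitem{Sch} R.~L.~E.~Schwarzenberger, Crystallography in spaces of arbitrary dimension, \emph{Proc. Cambridge Philos. Soc.} 76 (1974), 23--32.

\bibitem{Ser} J.-P.~Serre, Bounds for the orders of the finite subgroups of $G(k)$, in \emph{Group representation theory}, EPFL Press, 2007, 405--450.

\bibitem{Vos} V.~E.~Voskresenskii, \emph{Algebraic groups and their birational invariants}, Amer. Math. Soc., 1998.

\end{thebibliography}

\end{document}
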